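\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}

\title{A short proof of the sharp stability criterion\\
for solitons in Korteweg's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zumbrun proved that, for a solitary wave of Korteweg's model, the second
derivative of the Evans function at the origin is a nonzero multiple of the
second derivative of the moment of instability. We deduce this from one
Wronskian identity, valid for every value of the spectral parameter. After one
row operation and one column operation, the Evans determinant is block
triangular to leading order. No variational equations or adapted bases are
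needed. The proof allows variable capillarity and gives the constant
explicitly, including the sign required for the instability criterion.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns solitary waves
\[
(v,u)=\bar U^s(x-st),\qquad \bar U^s=(\bar v,\bar u),\qquad
\bar U^s(\pm\infty)=(v_\infty,u_\infty),
\]
of Korteweg's equations for a capillary fluid,
\begin{equation}\label{model}
v_t-u_x=0,\qquad
u_t+p(v)_x=-\big(\kappa(v)v_{xx}+\tfrac12\kappa'(v)v_x^2\big)_x .
\end{equation}
The unknowns are the specific volume $v$ and the velocity $u$. The pressure $p$
and the capillarity $\kappa>0$ are smooth functions. As in \cite{Z}, whose main
theorem concerns constant $\kappa$, the endstate is a saddle of the profile
equation: $s^2+p'(v_\infty)<0$.

System \eqref{model} is Hamiltonian, with energy and momentum
\begin{align*}
\mathcal H&=\int\Big(\tfrac12(u-u_\infty)^2
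-\int_{v_\infty}^v\big(p(z)-p(v_\infty)\big)\,dz
+\tfrac12\kappa(v)v_x^2\Big)dx,\\
\mathcal Q&=\int(u-u_\infty)(v-v_\infty)\,dx .
\end{align*}
The profile $\bar U^s$ is a critical point of $\mathcal H+s\mathcal Q$. The
critical value
\[
m(s):=(\mathcal H+s\mathcal Q)(\bar U^s),
\]
with the endstate held fixed, is called the moment of instability.
Benzoni-Gavage, Danchin, Descombes and Jamet \cite{BDDJ} used the method of
\cite{GSS} to prove that the wave is stable when $m''(s)>0$. They conjectured
that it is unstable when $m''(s)<0$.

Zumbrun \cite{Z} settled the conjecture by means of the Evans function
$D(\lambda)$, whose zeros in $\Re\lambda>0$ are the unstable eigenvalues of the
linearization $L$ about the wave. We give a short proof of his results in the
following form.

\begin{theo}\label{main}
$D(0)=D'(0)=0$ and $D''(0)=c\,m''(s)$ with $c\ne0$. When $D$ is normalized as
in \eqref{evans},
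\[
c=\frac1{\kappa(v_\infty)\,\nu\,\beta^2}>0,
\]
where $\nu>0$ and $\beta\neq0$ are defined by
$\bar v'(x)\sim\beta e^{-\nu x}$ as $x\to+\infty$.
\end{theo}

\begin{cor}\label{stab}
If $m''(s)<0$, then $L$ has a positive real eigenvalue. For constant $\kappa$,
the wave is therefore linearly and nonlinearly (orbitally) stable if
$m''(s)>0$, and only if $m''(s)\ge0$.
\end{cor}

Here, as in \cite{Z}, the word ``if'' in the last sentence is the theorem of
\cite{BDDJ}, which is quoted and not reproved.

The idea is as follows. The eigenvalue equation is an ODE of order four, and at
$\lambda=0$ it has three linear first integrals $q$, $r$, $h$. We use them as
rows of the Evans determinant. The third is a Wronskian against $\bar v_x$, and
for $\lambda\ne0$ we replace $\bar v_x$ in it by $\bar v_x+\lambda\bar v_s$.
Then $h'$ is exactly $\lambda$ times a combination of $q$ and $r$
(Lemma \ref{key}). On the rapidly decaying solutions $q$ and $r$ are themselves
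$O(\lambda)$, so $h'=O(\lambda^2)$, and the coefficient of $\lambda^2$ is the
integrand of $m''(s)$. Thus the second-order term of $D$ can be read off from
the solutions at $\lambda=0$.

\begin{rem}[Earlier proofs]
Formulas of this type originate with Pego and Weinstein \cite{PW}. Bridges and
Derks \cite{BD1,BD2} obtained them for systems in multi-symplectic form,
including the good Boussinesq system, and Burchell and Bridges \cite{BB}
extended that approach. For Korteweg fluids see also Benzoni-Gavage \cite{B}.
The usual method is to differentiate the decaying solutions in $\lambda$ and
identify their derivatives with generalized eigenfunctions. In \cite{Z} this
means adapting the bases to the Jordan chain of $L$, integrating the second
variational equation, cancelling the resulting mass terms against the slow
solutions, and evaluating a Melnikov integral. Lemma \ref{key} replaces these
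four steps, and it requires no adjoint solutions or multi-symplectic
coordinates. Instability criteria can also be obtained from operator theory
\cite{SS,LZ}, but that route does not compute $D''(0)$.
\end{rem}

\begin{rem}[Borrowed ideas]
The quantities $q$ and $r$ amount to the row operations performed at
$\lambda=0$ in \cite{Z}. Taking linearized conservation laws as rows is
familiar for periodic waves \cite{S,BJ}, and $h$ is an explicit substitute for
the pairings with adjoint solutions in \cite{PW,BD1}. Our normalization of $D$
goes back to \cite{PW} and is suggested in a remark of \cite{Z}. The use of a
homotopy and an energy estimate at large $\lambda$ is also found in \cite{Z}.
\end{rem}

\section{Preliminaries}\label{s:prelim}

Put $\phi=\bar v-v_\infty$. Integrating the traveling-wave equations gives
$\bar u-u_\infty=-s\phi$ and
\begin{equation}\label{profile}
\kappa(\bar v)\phi''+\tfrac12\kappa'(\bar v)(\phi')^2
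+p(\bar v)-p(v_\infty)+s^2\phi=0 .
\end{equation}
This planar system is reversible under $x\mapsto-x$. Its homoclinic loop meets
the axis $\phi'=0$ at a point that is not an equilibrium, and we place this
point at $x=0$. Then $\phi$ is even and $\phi''(0)\ne0$. Since the crossing is
transverse, the stable manifold theorem shows that the loop depends smoothly on
$s$, and that the even functions $\phi$ and $\phi_s:=\partial_s\phi$ decay
exponentially together with their $x$-derivatives. As $\bar U^s$ is a critical
point, $m'(s)=\mathcal Q(\bar U^s)=-s\int\phi^2$, so
\begin{equation}\label{m2}
m''(s)=-\int_\RR(\phi^2+2s\phi\phi_s)\,dx .
\end{equation}

The linearization of the left side of \eqref{profile} is $-M$, where
\begin{gather*}
Mv=-(kv')'+bv,\\
k=\kappa(\bar v),\qquad
b=-s^2-p'(\bar v)-\kappa'(\bar v)\phi''-\tfrac12\kappa''(\bar v)(\phi')^2 .
\end{gather*}
Differentiation of \eqref{profile} in $x$ and in $s$ gives
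\begin{equation}\label{Mphi}
M\phi'=0,\qquad M\phi_s=2s\phi .
\end{equation}
Let $a=\sqrt{-p'(v_\infty)}>|s|$. The coefficients $k,b$ tend exponentially to
$k_\infty=\kappa(v_\infty)$ and $b_\infty=a^2-s^2>0$. We set
$\nu=\sqrt{b_\infty/k_\infty}$.

In the frame of the wave, the eigenvalue equation $\lambda U=LU$ reads
\[
\lambda v=(u+sv)',\qquad \lambda u=(su+s^2v+Mv)' .
\]
With $q:=u+sv$ and $r:=Mv$, it becomes
\begin{equation}\label{eval}
Mv=r,\qquad q'=\lambda v,\qquad r'=\lambda(q-2sv).
\end{equation}
The proof rests on the following identity.

\begin{lem}\label{key}
Let $\psi=\phi'+\lambda\phi_s$. For every $\lambda$ and every solution of
\eqref{eval}, the function $h:=k(\psi'v-\psi v')-\phi r$ satisfies
\begin{equation}\label{hprime}
h'=\lambda(\phi_s\,r-\phi\,q).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Mphi}, $M\psi=2s\lambda\phi$. Hence
\[
h'=\psi Mv-vM\psi-(\phi r)'
=\psi r-2s\lambda\phi v-\phi'r-\lambda\phi(q-2sv)
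=\lambda(\phi_sr-\phi q).\qedhere
\]
\end{proof}

\section{Evans function calculations}\label{s:evans}

\subsection{Construction of the Evans function}\label{s:def}

This subsection is standard, and serves only to define $D$. Write \eqref{eval}
as $W'=A(x,\lambda)W$, where
\[
W=\begin{pmatrix}v\\kv'\\q\\r\end{pmatrix},\qquad
A=\begin{pmatrix}
0&1/k&0&0\\ b&0&0&-1\\ \lambda&0&0&0\\ -2s\lambda&0&\lambda&0
\end{pmatrix},
\]
and let $A_\infty(\lambda)$ be the limit of $A$ as $|x|\to\infty$. We use a
general fact about linear ODE, the conjugation lemma of \cite{MZ}, in the form
given in \cite[Lemma 2.9]{BHZ}.

\begin{lem}[\cite{MZ}]\label{conj}
Let $A(\cdot,\lambda,\tau)\in L^\infty(\RR)$ depend analytically on $\lambda$
and continuously on a parameter $\tau$. Suppose that
$|A-A_\infty|\le Ce^{-\theta|x|}$ with $\theta>0$, locally uniformly in
$(\lambda,\tau)$. Then, locally in $(\lambda,\tau)$, there are invertible
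matrices $P_\pm(x)=I+O(e^{-\theta|x|/2})$ on $\pm x\ge0$, analytic in $\lambda$
and continuous in $\tau$, such that $W=P_\pm Z$ transforms $W'=AW$ into
$Z'=A_\infty Z$.
\end{lem}

Substitution shows that $V=(1,\,k_\infty\mu,\,\zeta,\,\zeta^2-2s\zeta)^T$ is an
eigenvector of $A_\infty(\lambda)$ with eigenvalue $\mu$ whenever
\[
k_\infty\mu^2+(\zeta-s)^2=a^2,\qquad \mu\zeta=\lambda .
\]
At $\lambda=0$ the solutions $(\mu,\zeta)$ are the four transverse
intersections of an ellipse with the coordinate axes:
\[
(-\nu,0),\qquad(\nu,0),\qquad(0,s-a),\qquad(0,s+a).
\]
By the implicit function theorem they give eigenpairs $(\mu_j,V_j)$,
$j=1,\dots,4$, analytic near $\lambda=0$. At $\lambda=0$ the matrix
$(V_1,\dots,V_4)$ is block triangular, and
\begin{equation}\label{detV}
\det(V_1,\dots,V_4)=2k_\infty\nu\det B\ne0,\qquad
B:=\begin{pmatrix}s-a&s+a\\ b_\infty&b_\infty\end{pmatrix}.
\end{equation}
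For small $\lambda>0$ we have $\mu_1,\mu_3<0<\mu_2,\mu_4$. The characteristic
equation $(\lambda-s\mu)^2=a^2\mu^2-k_\infty\mu^4$ has no root $\mu\in i\RR$
when $\Re\lambda>0$. So the stable and unstable subspaces of $A_\infty$ have
dimension two throughout that half-plane.

For $\Re\lambda>0$, take any bases $V_1,V_3$ of the stable subspace and
$V_2,V_4$ of the unstable subspace. Put $W_j=P_\pm e^{xA_\infty}V_j$, with the
sign $+$ for odd $j$ and $-$ for even $j$. Then $W_1,W_3$ span the solutions
decaying at $+\infty$, and $W_2,W_4$ span those decaying at $-\infty$. The
Evans function is
\begin{equation}\label{evans}
D(\lambda):=\frac{\det(W_1,W_2,W_3,W_4)|_{x=0}}{\det(V_1,V_2,V_3,V_4)} .
\end{equation}

This quotient does not depend on the bases. Nor does it depend on $P_\pm$.
Indeed, if $\tilde P_+$ is another choice, then
$G(x):=P_+^{-1}\tilde P_+=e^{xA_\infty}G(0)e^{-xA_\infty}$ tends to $I$. It
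preserves decay, and hence the stable subspace. Its determinant on that
subspace is independent of $x$, and so equals $1$. The same holds for $P_-$.
Thus $D$ is analytic in $\Re\lambda>0$, is real for real $\lambda$, and
vanishes exactly at the eigenvalues of $L$. Using the analytic eigenvectors
$V_j$ above, for which $W_j=e^{\mu_jx}P_\pm V_j$, we continue $D$ analytically
to a neighborhood of $0$.

The Evans function of \cite{Z} is a Wronskian of analytic bases of the same two
solution spaces, in the coordinates $(u,v,v',v'')$. Near $0$, any such
Wronskian is $D$ times a nonvanishing analytic function. It is therefore enough
to prove Theorem \ref{main} for \eqref{evans}.

\subsection{Calculation of $D''(0)$}

\begin{proof}[Proof of Theorem \ref{main}]
We evaluate $q,r,h$ on each $W_j$, considered on its own half-line.

\emph{Slow solutions.} At $\lambda=0$, the solutions $W_3,W_4$ are bounded, and
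$q,r,h$ are constant by \eqref{eval} and \eqref{hprime}. Letting $|x|\to\infty$
shows that their $(q,r)$ components form the matrix $B$, and that $h=0$,
because the coefficients of $h$ decay. For small $\lambda$, the values at $x=0$
are therefore $B+O(\lambda)$ and $h=O(\lambda)$.

\emph{Fast solutions.} At $\lambda=0$, only multiples of $W_1$ decay at
$+\infty$, and only multiples of $W_2$ decay at $-\infty$. The solution
$(\phi',k\phi'',0,0)^T$ decays at both ends, and $\phi'$ is odd. So it
coincides at $\lambda=0$ with both
\[
F_+:=\beta W_1\quad\text{and}\quad F_-:=-\beta W_2,
\qquad\text{where }\beta=\lim_{x\to+\infty}e^{\nu x}\phi'(x)\neq0 .
\]
Near $\lambda=0$ the $F_\pm$ are analytic and uniformly $O(e^{-\nu|x|/2})$.
Hence
\[
F_\pm=(\phi',k\phi'',0,0)^T+O(\lambda e^{-\nu|x|/2}).
\]
Integrating the equations for $q$ and $r$ in \eqref{eval} from $\pm\infty$, we
find for both solutions
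\[
q=\lambda\phi+O(\lambda^2e^{-\nu|x|/2}),\qquad
r=-2s\lambda\phi+O(\lambda^2e^{-\nu|x|/2}).
\]
Lemma \ref{key} now gives
$h'=-\lambda^2(\phi^2+2s\phi\phi_s)+O(\lambda^3e^{-\nu|x|/2})$. We integrate
this from $\pm\infty$, where $h$ vanishes. By \eqref{m2} and evenness,
\[
h(0)=\mp\tfrac12\lambda^2m''(s)+O(\lambda^3)\qquad\text{for }F_\pm .
\]

\emph{The determinant.} At $x=0$ we have $h=gv-\psi(0)\,kv'-\phi(0)\,r$, where
$g:=k(0)\phi''(0)\ne0$. In $\det(F_+,F_-,W_3,W_4)|_{x=0}$, replace the row $v$
by the row $h$, which multiplies the determinant by $g$. Then subtract the
first column from the second. With the last two rows and columns grouped
together, the result is
\[
-g\beta^2\det(W_1,\dots,W_4)|_{x=0}
=\det\begin{pmatrix}
O(\lambda^2)&\lambda^2m''(s)+O(\lambda^3)&O(\lambda)\\
g+O(\lambda)&O(\lambda)&O(1)\\
O(\lambda)&O(\lambda^2)&B+O(\lambda)
\end{pmatrix}.
\]
Take one factor $\lambda$ out of the first row and another out of the second
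column. The right side becomes
\[
\lambda^2\det\begin{pmatrix}0&m''(s)&*\\ g&*&*\\ 0&0&B\end{pmatrix}
+O(\lambda^3)
=-\lambda^2g\,m''(s)\det B+O(\lambda^3).
\]
By \eqref{detV} and \eqref{evans}, we conclude that
\begin{equation}\label{expansion}
D(\lambda)=\frac{m''(s)}{2k_\infty\nu\beta^2}\,\lambda^2+O(\lambda^3),
\end{equation}
which is the theorem.
\end{proof}

\subsection{Proof of Corollary \ref{stab}}

Let $k_0=\inf k>0$ and $b_0=\sup|b|$.

\begin{lem}\label{large}
$D(\lambda)>0$ for all real $\lambda>b_0/(2\sqrt{k_0})$.
\end{lem}

\begin{proof}
For $0\le\tau\le1$, replace $k,b$ in \eqref{eval} by
$k_\tau=\tau k+(1-\tau)k_\infty$ and $b_\tau=\tau b+(1-\tau)b_\infty$. This
replaces $M$ by an operator $M_\tau$ and leaves $A_\infty$ unchanged. Formula
\eqref{evans} defines a real number $D_\tau(\lambda)$, continuous in $\tau$,
with $D_0=1$ and $D_1=D$. It suffices to show that $D_\tau(\lambda)$ never
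vanishes.

If it did, there would be a nontrivial real solution decaying exponentially at
both ends. By \eqref{eval}, $q\not\equiv0$ and
$(M_\tau q')'=\lambda^2q-2s\lambda q'$. Multiply by $q$, integrate, and use the
$L^2$ inequality $\|q'\|^2\le\|q\|\,\|q''\|$. We obtain the contradiction
\[
0=\int_\RR\big(k_\tau(q'')^2+b_\tau(q')^2+\lambda^2q^2\big)\,dx
\ge\big(2\lambda\sqrt{k_0}-b_0\big)\|q\|\,\|q''\|>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
Suppose $m''(s)<0$. Then $D(\lambda)$ is negative for small $\lambda>0$ by
\eqref{expansion}, and positive for large $\lambda$ by Lemma \ref{large}. So it
has a positive zero, which is an eigenvalue of $L$, and the wave is linearly
unstable. Nonlinear instability follows as in Section \ref{s:nonlinear}.
Stability for $m''(s)>0$ is the result of \cite{BDDJ}.
\end{proof}

\section{Remarks on nonlinear instability}\label{s:nonlinear}

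The proof in \cite{Z} ends with the positive eigenvalue. For completeness we
recall why it implies orbital instability when $\kappa$ is constant. The
argument is that of Henry, Perez and Wreszinski \cite{HPW}.

In the frame of the wave, a perturbation $Y=(v,u)$ satisfies
\[
Y_t=L_\infty Y-\big(0,\ \partial_x[p(\bar v+v)-p(\bar v)+a^2v]\big),
\]
where $L_\infty$ is the constant-coefficient limit of $L$. On
$X=H^1\times L^2$, the operator $L_\infty$ generates a group preserving
$\int(\kappa v_x^2+a^2v^2+u^2)$, and the last term is a smooth map $X\to X$
near $0$. Hence the time-one map $T$ is smooth near $0$. Its derivative
$S=T'(0)=e^L$ has spectral radius $\rho>1$.

Choose $z\in\sigma(S)$ with $|z|=\rho$. Being a boundary point of the spectrum,
$z$ is an approximate eigenvalue. Fix a small $\delta>0$. For each $N$ there is
a complex unit vector $\xi$ with $\|S^n\xi-z^n\xi\|\le\delta$ for $n\le N+1$.
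Replacing $\xi$ by $i\xi$ if necessary, we may assume that
$\|\Re(z^N(z-1)\xi)\|\ge\frac12\rho^N(\rho-1)$. Let
$Y_0=\delta\rho^{-N}\Re\xi$ and $Y_n=T^n(Y_0)$. Since
$T(Y)=SY+O(\|Y\|^2)$ and $\|S^n\|\le C\rho^{3n/2}$, induction on $n\le N+1$
gives $\|Y_n\|\le3\delta\rho^{n-N}$ and
\[
\|Y_n-S^nY_0\|\le C\sum_{j<n}\rho^{3(n-j)/2}\|Y_j\|^2
\le C'(\delta\rho^{n-N})^2,
\]
with constants independent of $N$ and of small $\delta$. Consequently
\[
\|T(Y_N)-Y_N\|\ge\tfrac12(\rho-1)\delta-O(\delta^2)\ge\tfrac14(\rho-1)\delta .
\]
The map $T$ is Lipschitz near $0$, and the translates of the wave correspond to
fixed points of $T$. The distance from $Y_N$ to these points is therefore
bounded below independently of $N$, while $Y_0\to0$ as $N\to\infty$. This is
orbital instability in $X$.

\begin{thebibliography}{BDDJ}

\bibitem[BHZ]{BHZ} B. Barker, J. Humpherys and K. Zumbrun,
\emph{One-dimensional stability of parallel shock layers in isentropic
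magnetohydrodynamics}, J. Differential Equations 249 (2010), 2175--2213;
numbering as in arXiv:0906.1208.

\bibitem[B]{B} S. Benzoni-Gavage,
\emph{Spectral transverse instability of solitary waves in Korteweg fluids},
J. Math. Anal. Appl. 361 (2010), 338--357.

\bibitem[BDDJ]{BDDJ} S. Benzoni-Gavage, R. Danchin, S. Descombes and D. Jamet,
\emph{Structure of Korteweg models and stability of diffuse interfaces},
Interfaces Free Bound. 7 (2005), 371--414.

\bibitem[BD1]{BD1} T. J. Bridges and G. Derks,
\emph{Unstable eigenvalues and the linearization about solitary waves and
fronts with symmetry}, Proc. R. Soc. Lond. A 455 (1999), 2427--2469.

\bibitem[BD2]{BD2} T. J. Bridges and G. Derks,
\emph{The symplectic Evans matrix, and the instability of solitary waves and
fronts}, Arch. Ration. Mech. Anal. 156 (2001), 1--87.

\bibitem[BJ]{BJ} J. C. Bronski and M. A. Johnson,
\emph{The modulational instability for a generalized Korteweg--de Vries
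equation}, Arch. Ration. Mech. Anal. 197 (2010), 357--400.

\bibitem[BB]{BB} T. J. Burchell and T. J. Bridges,
\emph{Symplectic transversality and the Pego--Weinstein theory},
arXiv:1911.07218.

\bibitem[GSS]{GSS} M. Grillakis, J. Shatah and W. Strauss,
\emph{Stability theory of solitary waves in the presence of symmetry, I},
J. Funct. Anal. 74 (1987), 160--197.

\bibitem[HPW]{HPW} D. B. Henry, J. F. Perez and W. F. Wreszinski,
\emph{Stability theory for solitary-wave solutions of scalar field equations},
Comm. Math. Phys. 85 (1982), 351--361.

\bibitem[LZ]{LZ} Z. Lin and C. Zeng,
\emph{Instability, index theorem, and exponential trichotomy for linear
Hamiltonian PDEs}, Mem. Amer. Math. Soc. 275 (2022), no. 1347.

\bibitem[MZ]{MZ} G. M\'etivier and K. Zumbrun,
\emph{Large viscous boundary layers for noncharacteristic nonlinear hyperbolic
problems}, Mem. Amer. Math. Soc. 175 (2005), no. 826.

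\bibitem[PW]{PW} R. L. Pego and M. I. Weinstein,
\emph{Eigenvalues, and instabilities of solitary waves},
Philos. Trans. Roy. Soc. London Ser. A 340 (1992), 47--94.

\bibitem[S]{S} D. Serre,
\emph{Spectral stability of periodic solutions of viscous conservation laws:
large wavelength analysis}, Comm. Partial Differential Equations 30 (2005),
259--282.

\bibitem[SS]{SS} M. Stanislavova and A. Stefanov,
\emph{Linear stability analysis for travelling waves of second order in time
PDE's}, Nonlinearity 25 (2012), 2625--2654; arXiv:1108.2417.

\bibitem[Z]{Z} K. Zumbrun,
\emph{A sharp stability criterion for soliton-type propagating phase boundaries
in Korteweg's model}, Z. Anal. Anwend. 27 (2008), 11--30; arXiv:math/0604375.

\end{thebibliography}
\end{document}
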